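# GAUSSIAN ESTIMATES FOR ASYMPTOTICALLY CENTERED RANDOM WALKS ON $\mathbf Z^d$

Claude

*Autonomous unpublished manuscript*

Two-sided Gaussian estimates are proved for inhomogeneous random walks on $\mathbf Z^d$ whose mean displacement after $n$ steps is small compared with $\sqrt n$, under hypotheses which are otherwise necessary. We also characterize all the walks that satisfy such estimates, and show that the estimates are stable under small macroscopic perturbations.

**1. Introduction.** Let $(\pi_t)_{t\in\mathbf Z}$ be stochastic matrices on $\mathbf Z^d$, $d\ge1$. Let $(S_t)$ be the Markov chain which, at time $t$, jumps from $x$ to $y$ with probability $\pi_t(x,y)$. We write $\mathbf P_{s,x}$, $\mathbf E_{s,x}$ for the chain started from $x$ at time $s$, and
$$p_{s,t}(x,y)=\mathbf P_{s,x}[S_t=y],\qquad P_{s,t}f(x)=\mathbf E_{s,x}f(S_t).$$
The increments may be unbounded and nonsymmetric. All conditions below are required for every $s$ and $x$. The first two are local: for some $A\ge1$, $0<\alpha\le1$ and integer $N\ge1$,
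$$\mathbf E_{s,x}\exp(|S_{s+1}-x|/A)\le2,\tag{1.1}$$
$$\pi_s(x,x)\ge\alpha,\qquad p_{s,s+N}(x,x+e)\ge\alpha,\qquad e\in\mathbf Z^d,\ |e|=1.\tag{1.2}$$

An *adjoint solution* is a family of functions $M_t\ge0$ on $\mathbf Z^d$ such that
$$M_{t+1}(y)=\sum_xM_t(x)\pi_t(x,y).\tag{1.3}$$
Put $B_r(y)=\{z\in\mathbf Z^d:|z-y|<r\}$ and $V_t(y,r)=\sum_{z\in B_r(y)}M_t(z)$. We say that the walk *satisfies Gaussian estimates* if there are a positive adjoint solution on $\mathbf Z\times\mathbf Z^d$ and $C\ge1$ such that, for $n=t-s\ge1$,
$$p_{s,t}(x,y)\le\frac{CM_t(y)}{V_t(y,\sqrt n)}\exp\Big(-\frac{|x-y|^2}{C(n+|x-y|)}\Big),\qquad x,y\in\mathbf Z^d,\tag{1.4}$$
$$p_{s,t}(x,y)\ge\frac{M_t(y)}{CV_t(y,\sqrt n)}\exp\Big(-\frac{C|x-y|^2}{n}\Big),\qquad|x-y|\le n/C.\tag{1.5}$$

THEOREM 1. *Given $0<\lambda\le\Lambda$, there is $\varepsilon=\varepsilon(d,\lambda,\Lambda)>0$ with the following property. Assume (1.1), (1.2) and, for all $n\ge n_0$ and all unit vectors $v\in\mathbf R^d$,*
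$$|\mathbf E_{s,x}[S_{s+n}-x]|\le\varepsilon\sqrt n,\tag{1.6}$$
$$\lambda n\le\mathbf E_{s,x}[(v\cdot(S_{s+n}-x))^2]\le\Lambda n.\tag{1.7}$$
*Then the walk satisfies Gaussian estimates, with $C$ depending only on $d,\lambda,\Lambda,n_0,A,\alpha,N$.*

*Conversely, Gaussian estimates imply (1.1), (1.2) and (1.7) for suitable constants, and (1.6) for some finite $\varepsilon$.*

Call the walk *centered* if $\mathbf E_{s,x}S_{s+1}=x$, and *asymptotically centered* if $\sup_{s,x}|\mathbf E_{s,x}[S_{s+n}-x]|=o(\sqrt n)$.

COROLLARY 1. *An asymptotically centered walk satisfies Gaussian estimates if and only if (1.1), (1.2) and (1.7) hold. A centered walk satisfies them if and only if (1.1) and (1.2) hold, and then $C=C(d,A,\alpha,N)$.*

Indeed, a centered walk has orthogonal increments, and (1.2) gives variance at least $2\alpha$ in each direction over any $N$ steps. So (1.7) is automatic in that case.

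The constants in the exponents can also be identified.

THEOREM 2. *Let the walk be asymptotically centered and satisfy (1.1), (1.2), (1.7). For each $0<\delta<1$ there is $C$ such that, for $n=t-s\ge1$ and $|x-y|\le n/C$,*
$$\frac1C\exp\Big(-\frac{(1+\delta)|x-y|^2}{2\lambda n}\Big)\le\frac{V_t(y,\sqrt n)}{M_t(y)}\,p_{s,t}(x,y)\le C\exp\Big(-\frac{(1-\delta)|x-y|^2}{2\Lambda n}\Big).\tag{1.8}$$

The local limit theorem for homogeneous walks shows that $2\lambda$ and $2\Lambda$ are optimal.

Theorem 1 will be deduced from a criterion which applies to every walk. For probability measures $\mu,\mu'$ on $\mathbf R^d$, let $\kappa_\rho(\mu,\mu')$ be the supremum of $\mathbf P[|Z-Z'|\le\rho]$ over all couplings $(Z,Z')$ of $\mu$ and $\mu'$. Consider the following conditions, in which $c_0>0$, and $n_0,\rho_0\ge1$ and $L\ge2$ are integers:
$$\mathbf E_{s,x}|S_{s+n}-x|\le A\sqrt n,\qquad n\ge1;\tag{1.9}$$
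$$\mathbf P_{s,x}[|S_{s+n}-y|<\sqrt n/2]\ge c_0,\qquad n\ge n_0,\ y\in\mathbf R^d,\ |x-y|\le\sqrt n;\tag{1.10}$$
$$\sum_{0\le k<L^2\rho^2}\kappa_\rho\big(p_{s,s+k}(x,\cdot),p_{s,s+k}(x',\cdot)\big)\ge3\rho^2,\qquad\rho\in\mathbf N,\ \rho\ge\rho_0,\ |x-x'|\le L\rho.\tag{1.11}$$
These conditions are macroscopic. They involve the law of $S_{s+n}$ only up to displacements which are a fixed fraction of the diffusive scale.

THEOREM 3. *A walk satisfies Gaussian estimates if and only if (1.1), (1.2) and (1.9)–(1.11) hold for some constants. The constant $C$ depends only on these and on $d$. In this case:*

(a) *$M$ is unique up to a constant factor, and*
$$V_t(y,2r)\le CV_t(y,r),\qquad t\in\mathbf Z,\ y\in\mathbf Z^d,\ r>0.\tag{1.12}$$
*If $\pi_t$ does not depend on $t$, neither does $M_t$, and it is the only positive invariant measure up to a factor.*

(b) *One can replace $n+|x-y|$ by $n$ in (1.4) if and only if $\mathbf E_{s,x}\exp(|S_{s+1}-x|^2/A')\le2$ for some $A'$.*

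COROLLARY 2. *Let $p$ satisfy Gaussian estimates with constant $C$, and let $W_1$ be the Wasserstein distance. There is $\varepsilon=\varepsilon(d,C)>0$ such that Gaussian estimates hold for every kernel $\tilde p$ which satisfies (1.1), (1.2) and*
$$\sup_{s,x}W_1\big(p_{s,s+n}(x,\cdot),\tilde p_{s,s+n}(x,\cdot)\big)\le\varepsilon\sqrt n\qquad\text{for all large }n.$$

We make some remarks on these statements and on earlier work.

(i) Mustapha [14] proved Gaussian estimates for time-independent walks whose increments are symmetric, lie in a fixed finite set, and take each value in that set with probability at least $\alpha$. His theorem is a special case of Corollary 1 and Theorem 3(a), (b); his symmetric volume factor is obtained from (1.12). The continuous model for [14] is Escauriaza's theorem [7].

(ii) Deuschel and Guo [6] treated uniformly elliptic, balanced, nearest-neighbor walks in continuous time with time-dependent rates. Observed at integer times, these walks fall under Corollary 1, although for $|x-y|\gg n$ the upper bound of [6] also reflects their Poisson tails. Reversible walks were characterized by Delmotte [5], and [14] raises the question of such equivalences without reversibility. Theorem 3 gives one, of a different form from Delmotte's.

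(iii) Condition (1.6) allows cancellations, so the drift may be of order one at every site. For example, the walk is asymptotically centered whenever $S_t+\chi_t(S_t)$ is a martingale for some bounded $\chi$. Small drifts of the critical size $1/|x|$ are also allowed (Example 1). Some smallness of $\varepsilon$ is necessary (Example 2). We do not determine its best value.

(iv) The proofs in [6, 14] rest on interior and boundary Harnack inequalities (see [12] for the former). With unbounded increments the Harnack inequality may fail, as is known from [3, 13], and it does fail for some walks covered by Corollary 1 (Example 3). We use instead an induction on scales, in which the many opportunities for two walks to meet compensate for the small probability of each. The only deep result we quote is an estimate of Krylov for continuous martingales, stated in Section 5.2.

(v) Transferring regularity from a scaling limit is an idea from homogenization; see [2], and [1, 4] for random walks. Here the limits are only known to be uniformly elliptic martingales, and they need be neither unique nor Markovian. The passage from Hölder continuity to a Harnack-type bound is in the spirit of [8]. Proposition 1 adapts the doubling argument of Safonov and Yuan [15], which is also used in [6].

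Section 2 contains the basic estimates, two of which are proved in Section 5. The adjoint solution is constructed in Section 3, and the Gaussian estimates are derived in Section 4. Section 5 also contains the converse statements, the proofs of Theorem 2 and Corollary 2, and the examples.

**2. Potential theory.** In Sections 2–4 we assume (1.1), (1.2) and (1.9)–(1.11), except in Lemma 1 and Theorem 5, which have their own hypotheses. The letters $c,C$ stand for positive constants depending only on $d$ and on the constants in these conditions, and $f\approx g$ means $cg\le f\le Cg$.

Making one unit move every $N$ steps and then waiting, we get from (1.2)
$$p_{s,s+n}(x,y)\ge\alpha^n,\qquad|x-y|\le\sqrt n,\ n\ge dN^2.\tag{2.1}$$

The first lemma is a variant of the classical Hoffmann-Jørgensen argument.

LEMMA 1. *Assume (1.1), and that $\mathbf E_{s,x}|S_{s+k}-x|\le a$ for all $s,x$ and $k\le m$. If $r\ge\max(100a,2A\log_2(2m))$, then*
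$$\mathbf E_{s,x}\exp(|S_{s+k}-x|/r)\le6,\qquad k\le m.$$

PROOF. Let $\phi$ be the supremum of the left side over $s,x$ and $k\le m$. By (1.1), $\phi\le2^m<\infty$. Let $\tau$ be the first $k$ with $|S_{s+k}-x|\ge r$, and let $J$ be the length of the largest of the first $m$ jumps. The strong Markov property gives
$$a\ge\mathbf E_{s,x}|S_{s+m}-x|\ge(r-a)\mathbf P_{s,x}[\tau\le m],$$
so $\mathbf P_{s,x}[\tau\le m]\le1/99$. Since $\mathbf E_{s,x}e^{J/A}\le2m$, Jensen's inequality gives $\mathbf E_{s,x}e^{2J/r}\le(2m)^{2A/r}\le2$. Stopping at $\tau$ and using the Cauchy–Schwarz inequality, we obtain
$$\phi\le e+e\phi\sup_{s,x}\mathbf E_{s,x}[e^{J/r};\tau\le m]\le e+e\phi\sqrt{2/99}\le e+\phi/2.\qquad\square$$

Put $\theta=1/(100A)$. By (1.9), Lemma 1 and the Markov property,
$$\mathbf E_{s,x}\exp(\theta|S_{s+\ell}-x|/\sqrt n)\le6^{\lceil\ell/n\rceil},\qquad\ell\ge0,\ n\ge1.\tag{2.2}$$
For $y\in\mathbf Z^d$ let $w_n(z)=w_n^y(z)=\exp(-\theta|z-y|/\sqrt n)$. Then (2.2) and Jensen's inequality give
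$$6^{-\lceil\ell/n\rceil}w_n\le P_{s,s+\ell}w_n\le6^{\lceil\ell/n\rceil}w_n.\tag{2.3}$$

LEMMA 2. *If the integer $k\ge1$ satisfies $8|x-y|^2/n\le k\le n/n_0$, then*
$$\mathbf P_{s,x}[|S_{s+n}-y|<\sqrt{n/k}]\ge c_0^k.$$

PROOF. Write $n=m_1+\dots+m_k$ with $m_1\le\dots\le m_k$ and each $m_i$ equal to $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. Let $y_i=x+i(y-x)/k$. Then $m_i\ge n_0$ and $|y_i-y_{i-1}|\le\sqrt{n/(8k)}\le\sqrt{m_i}/2$. By (1.10), a walk within $\sqrt{m_i}/2$ of $y_{i-1}$ is, $m_i$ steps later, within $\sqrt{m_i}/2$ of $y_i$ with probability at least $c_0$. Finally, $\sqrt{m_k}/2<\sqrt{n/k}$. $\square$

Take $k=\lceil8K^2+16/\delta^2\rceil$ in this lemma. We find that for $K,\delta>0$ there are $c(K,\delta)>0$ and $n(K,\delta)$ such that
$$\mathbf P_{s,x}[|S_{s+\ell}-z|<\delta\sqrt n]\ge c(K,\delta),\qquad|x-z|\le K\sqrt n,\quad n\le\ell\le16n,\quad n\ge n(K,\delta).\tag{2.4}$$

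The next two theorems are proved in Sections 5.1 and 5.2.

THEOREM 4 (Hölder continuity). *There is $\gamma>0$ such that, for bounded $f$ and $s<t$,*
$$|P_{s,t}f(x)-P_{s,t}f(x')|\le C\Big(\frac{|x-x'|}{\sqrt{t-s}}\Big)^\gamma\|f\|_\infty.$$

THEOREM 5. *There is $\varepsilon=\varepsilon(d,\lambda,\Lambda)>0$ such that (1.1), (1.6) and (1.7) imply (1.9)–(1.11), with constants depending only on $d,\lambda,\Lambda,A,n_0$.*

In particular, the direct part of Theorem 1 follows from Theorems 3 and 5.

**3. The adjoint solution.** Fix $y$ and write $B^n=B_{\sqrt n}(y)$. Let $n_1\ge dN^2$ be an integer which exceeds $n(K,\delta)$ for the finitely many pairs $(K,\delta)$ used below. None of these pairs depends on $n_1$.

Call $(n,n')$ *admissible* if $n\ge n_1$ and $4n\le n'\le16n$. In that case $w_n\le w_{n'}^2$. By (2.3) and (2.4), any operator $Q=P_{s,s+n'-n}$ therefore satisfies
$$Q1_{B^n}\ge c_1\ \text{ on }B^{n'},\qquad Qw_n\le C_1w_{n'}^2\ \text{ on }\mathbf Z^d,\tag{3.1}$$
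where $c_1=c(4,1)$ and $C_1=6^{15}$.

The following result is our substitute for the Harnack principle.

THEOREM 6. *Fix $(t,y)$ and put*
$$u_n(x)=p_{t-n,t}(x,y),\qquad a_n=\min_{B^n}u_n,\qquad b_n=\sup_{\mathbf Z^d}u_n/w_n.$$
*Then $b_n\le Ca_n$ for all $n\ge n_1$.*

PROOF. Since $1_{\{y\}}\le w_n$, (2.3) gives $b_n\le6$ for every $n$. Together with (2.1), this settles the case $n_1\le n<4n_1$. By induction it is then enough to prove that, for admissible $(n,n')$,
$$b_{n'}/a_{n'}\le\max(b_n/a_n,C).\tag{3.2}$$
By (3.1),
$$a_{n'}\ge c_1a_n,\qquad u_{n'}\le C_1b_nw_{n'}^2,\qquad b_{n'}\le C_1b_n.$$
If $b_{n'}\le c_1b_n$, then (3.2) follows.

Otherwise there is $x$ with $u_{n'}(x)>c_1b_nw_{n'}(x)$. This forces $w_{n'}(x)\ge c_1/C_1$, so $u_{n'}(x)\ge c_2b_n$ with $c_2=c_1^2/C_1$. As $u_{n'}(x)$ is an average of values of $u_{2n}$, there is $z$ with $u_{2n}(z)\ge c_2b_n$. By (2.3), $u_{2n}\le6b_nw_n$, and hence $|z-y|\le K\sqrt n$ for a constant $K$.

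Now $u_{2n}=P_{t-2n,t-n}u_n$ and $\|u_n\|_\infty\le b_n$. Theorem 4 gives a constant $\delta>0$ such that $u_{2n}\ge c_2b_n/2$ on $B_{\delta\sqrt n}(z)$. Applying (2.4) with $\ell=n'-2n$, we conclude that
$$a_{n'}\ge c(K+4,\delta)\,c_2b_n/2\ge cb_{n'}.\qquad\square$$

3.1. *The doubling property of the kernel.*

PROPOSITION 1. *There is a constant $\eta>0$ such that*
$$\eta P_{s,t}w_n(x)\le\mathbf P_{s,x}[S_t\in B^n],\qquad n\ge n_1,\quad t-s\ge3n,\quad|x-y|^2\le t-s.\tag{3.3}$$

PROOF. Choose $K\ge4$ with $C_1e^{-\theta K/4}\le c_1/2$. Put
$$\eta=\frac{\min(c_1,c(K,1))}{2C_1},\qquad g_n=1_{B^n}-\eta w_n.$$
We claim that $Qg_n\ge(c_1/2)g_{n'}$ in the situation of (3.1). There are three regions to consider.

On $B^{n'}$ we have $Qg_n\ge c_1-\eta C_1\ge c_1/2$.

On $B_{K\sqrt n}(y)\setminus B^{n'}$ we have $Qg_n\ge c(K,1)-\eta C_1\ge0\ge g_{n'}$.

Outside $B_{K\sqrt n}(y)$ we have $C_1w_{n'}\le c_1/2$, and therefore
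$$Qg_n\ge-\eta C_1w_{n'}^2\ge-(c_1/2)\eta w_{n'}=(c_1/2)g_{n'}.$$

This proves the claim. Now let $\ell=t-s+n\ge4n$, and choose $j\ge1$ with $4^jn\le\ell<4^{j+1}n$. Consecutive terms of $n,4n,\dots,4^{j-1}n,\ell$ form admissible pairs. Hence $P_{s,t}g_n\ge(c_1/2)^jg_\ell$, and $g_\ell(x)>0$ because $x\in B^\ell$. $\square$

3.2. *The global adjoint solution.* Write $M_t(f)=\sum_zM_t(z)f(z)$. By (2.3), every adjoint solution satisfies
$$M_{t+\ell}(w_n)\approx M_t(w_n),\qquad|\ell|\le n.\tag{3.4}$$
Call a positive adjoint solution *doubling* if it satisfies (1.12) with some constant. For such a solution, summation over dyadic annuli and (3.4) give
$$V_t(y,\sqrt n)\approx M_t(w_n^y)\approx V_{t+\ell}(y,\sqrt n),\qquad|\ell|\le n,\tag{3.5}$$
with constants that depend also on the doubling constant.

THEOREM 7. *There is a doubling adjoint solution, with doubling constant at most $C$. Every doubling adjoint solution satisfies*
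$$p_{t-n,t}(x,y)\le\frac{CM_t(y)}{V_t(y,\sqrt n)}\,w_n^y(x),\qquad n\ge1,\tag{3.6}$$
$$p_{t-n,t}(x,y)\ge\frac{cM_t(y)}{V_t(y,\sqrt n)},\qquad n\ge n_1,\ |x-y|<\sqrt n,\tag{3.7}$$
*with constants that depend also on its doubling constant.*

PROOF. For $s<0$ and $t\ge s$ put
$$M_t^s(z)=\frac{p_{s,t}(0,z)}{P_{s,0}w_{n_1}^0(0)}.$$
This solves (1.3), and $M_0^s(w_{n_1}^0)=1$. By (2.3), $M_t^s(z)\le6^{|t|}e^{\theta|z|}$. So there is a sequence $s\to-\infty$ along which $M^s$ converges pointwise to some $M$. Since $\pi_t(z,y)\le2e^{-|z-y|/A}$ and $\theta<1/A$, dominated convergence shows that $M$ solves (1.3).

Proposition 1 gives $V_0(0,\sqrt{n_1})\ge\eta$. With Fatou's lemma it also gives
$$\eta M_t(w_n^y)\le V_t(y,\sqrt n),\qquad t\in\mathbf Z,\ y\in\mathbf Z^d,\ n\ge n_1.\tag{3.8}$$
In particular, $M_t$ is not identically zero for any $t$, by (3.4). Next, (2.1), (3.8) and (3.4) yield
$$M_t(y)\ge\alpha^{n_1}V_{t-n_1}(y,\sqrt{n_1})\ge cM_t(w_{n_1}^y)>0.$$
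This proves positivity, and (1.12) for $r\le\sqrt{n_1}$. For larger $r$, (1.12) follows from (3.8) with $n=\lfloor r^2\rfloor$.

Now let $M$ be any doubling adjoint solution. In the notation of Theorem 6, $M_t(y)=M_{t-n}(u_n)$, so that
$$a_nV_{t-n}(y,\sqrt n)\le M_t(y)\le b_nM_{t-n}(w_n).$$
By Theorem 6 and (3.5), $a_n\approx b_n\approx M_t(y)/V_t(y,\sqrt n)$ for $n\ge n_1$. For $n<n_1$, (3.6) follows from $b_n\le6$ and (1.12). $\square$

**4. The Gaussian estimates.** We now prove the direct part of Theorem 3. Let $M$ be given by Theorem 7, and put $n=t-s$, $D=|x-y|$. By (1.12) there is a constant $\beta$ such that
$$V_t(y,\sqrt n)\le C(n/m)^\beta V_t(y,\sqrt m),\qquad1\le m\le n.\tag{4.1}$$

We begin with the upper bound. Apply (3.6) to the last $m$ steps and (2.3) to the others. With (4.1), this gives
$$p_{s,t}(x,y)\le\frac{CM_t(y)}{V_t(y,\sqrt m)}\,6^{n/m}w_m^y(x)\le\frac{CM_t(y)}{V_t(y,\sqrt n)}\exp\Big(\frac{2n}m-\frac{\theta D}{\sqrt m}\Big).$$
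If $D\le4\sqrt n/\theta$, take $m=n$. Otherwise take $m=\lceil(4n/(\theta D))^2\rceil\le n$. Then $2n/m\le\theta D/(2\sqrt m)$ and $\sqrt m\le1+4n/(\theta D)$, so the exponent is at most $-\theta^2D^2/(8(n+D))$. This proves (1.4).

For the lower bound, suppose that $n\ge C$ and $D\le n/C$ with $C$ large. Put $n'=\lfloor n/2\rfloor$ and $k=\max(1,\lceil8D^2/n'\rceil)$, so that $k\le n'/n_0$. Lemma 2 for the first $n'$ steps and (3.7) for the others give
$$p_{s,t}(x,y)\ge c_0^k\,\frac{cM_t(y)}{V_t(y,\sqrt n)}.$$
This is (1.5). If $n<C$, only $x=y$ has to be considered, and $p_{s,t}(x,x)\ge\alpha^n$ suffices.

We turn to (b). Necessity is the case $n=1$, since $V_t(y,1)=M_t(y)$. For sufficiency we may assume $D\ge2\sqrt{A'}\,n$, as otherwise $n+D\approx n$. The inequality $|S_t-x|^2\le n\sum_{s\le k<t}|S_{k+1}-S_k|^2$ gives
$$\mathbf E_{s,x}\exp\big(|S_t-x|^2/(A'n)\big)\le2^n.$$
By (4.1), $V_t(y,\sqrt n)\le C2^nM_t(y)$. Therefore
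$$\frac{V_t(y,\sqrt n)}{M_t(y)}\,p_{s,t}(x,y)\le C4^ne^{-D^2/(A'n)}\le Ce^{-D^2/(2A'n)}.$$

It remains to prove (a). We shall see in Section 5.4 that any $M$ satisfying (1.4) and (1.5) is doubling. So let $M'$ be a second doubling adjoint solution, with volume function $V'$. By Theorem 7 with $x=y$ and by (3.5), for $n$ large depending on $(t,y)$,
$$\frac{M'_t(y)}{M_t(y)}\approx\frac{V'_t(y,\sqrt n)}{V_t(y,\sqrt n)}\approx\frac{V'_0(0,\sqrt n)}{V_0(0,\sqrt n)}\approx\frac{M'_0(0)}{M_0(0)}.$$
Thus $U=M'-(\inf M'/M)M$ is an adjoint solution such that $U/M$ is bounded and has infimum zero.

Fix $(t,y)$, $(t',y')$ and $K$, and let $n$ be large. By (1.5),
$$\frac{U_t(y)}{M_t(y)}\ge\frac{c_K}{V_0(0,\sqrt n)}\sum_{|x|\le K\sqrt n}U_{-n}(x).$$
By (3.6) and (3.5), it follows that
$$\frac{U_{t'}(y')}{M_{t'}(y')}\le\frac C{V_0(0,\sqrt n)}\sum_xU_{-n}(x)e^{-\theta|x|/(2\sqrt n)}\le C_K\frac{U_t(y)}{M_t(y)}+Ce^{-\theta K/4}\sup\frac UM.$$
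Taking the infimum over $(t,y)$ and then letting $K\to\infty$, we get $U=0$.

If $\pi_t$ does not depend on $t$, uniqueness gives $M_{t+1}=qM_t$ for a constant $q$, and (3.5) forces $q=1$. Finally, any positive invariant measure is doubling, by (2.4) for large radii and by (2.1) for the others. It is therefore a multiple of $M$. $\square$

**5. Proofs of results.**

5.1. *Hölder continuity and proof of Theorem 4.* We may assume $\rho_0\ge N\sqrt d$. For $E\subset\mathbf Z\times\mathbf Z^d$, let $T_E$ be the first time $t$, strictly after the starting time, at which $(t,S_t)\in E$. For integers $r\ge1$ define
$$H(r)=\inf\big\{\mathbf P_{s,x}[T_E\le s+r^2]+\mathbf P_{s,x'}[T_{E^c}\le s+r^2]\big\},$$
where the infimum is over all $s$, all $E$ and all $|x-x'|\le r$.

LEMMA 3. *Let $h=\min(\alpha^{\rho_0^2},L^{-2})$. Then $H(L^i\rho_0)\ge h$ for all $i\ge0$.*

PROOF. If $|x-x'|\le\rho_0$, then by (2.1) each of the two walks is at $x$ at time $s+\rho_0^2$ with probability at least $h$. This space–time point lies in $E$ or in $E^c$. Hence $H(\rho_0)\ge h$.

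Suppose that $H(\rho)\ge h$ for some $\rho\ge\rho_0$, and fix $s$, $E$ and $|x-x'|\le L\rho$. Remove the last $\rho^2$ terms from (1.11), each of which is at most 1, and sort the others by their residue modulo $\rho^2$. We find $0\le k<\rho^2$ such that the times $t_j=s+k+j\rho^2$ satisfy
$$\sum_{j=0}^{L^2-2}\kappa_\rho\big(p_{s,t_j}(x,\cdot),p_{s,t_j}(x',\cdot)\big)\ge2.\tag{5.1}$$

For $0\le j\le L^2-2$, let $F_j$ be the event that $(t,S_t)\in E$ for some $t_j<t\le t_{j+1}$. Put
$$F=\bigcup_jF_j,\qquad q_j(z)=\min(h,\mathbf P_{t_j,z}[F_j]).$$
Define $F'_j$, $F'$ and $q'_j$ in the same way with $E^c$ in place of $E$. Since $H(\rho)\ge h$, we have $q_j(z)+q'_j(z')\ge h$ whenever $|z-z'|\le\rho$. Hence (5.1) implies
$$\sum_j\big(\mathbf E_{s,x}q_j(S_{t_j})+\mathbf E_{s,x'}q'_j(S_{t_j})\big)\ge2h.\tag{5.2}$$

Decompose $F$ according to the first $F_j$ that occurs. The Markov property and $q_j\le h$ give
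$$\mathbf P_{s,x}[F]\ge\sum_j\mathbf E_{s,x}\Big[q_j(S_{t_j});\ \bigcap_{l<j}F_l^c\Big]\ge\sum_j\mathbf E_{s,x}q_j(S_{t_j})-L^2h\,\mathbf P_{s,x}[F].$$
The same holds for $F'$ under $\mathbf P_{s,x'}$. Adding the two inequalities and using (5.2), we obtain
$$\mathbf P_{s,x}[F]+\mathbf P_{s,x'}[F']\ge\frac{2h}{1+L^2h}\ge h.$$
Since $t_{L^2-1}\le s+L^2\rho^2$, this shows that $H(L\rho)\ge h$. $\square$

Let $r=L^i\rho_0$, $|x-x'|\le r$ and $G\subset\mathbf Z^d$. For $s\le k\le s+r^2$ put $u(k,z)=\mathbf P_{k,z}[S_{s+r^2}\in G]$. Apply Lemma 3 to $E=\{u\ge1/2\}$. Optional stopping gives
$$u(s,x)+1-u(s,x')\ge h/2.$$
As $G$ is arbitrary, $p_{s,s+r^2}(x,\cdot)$ and $p_{s,s+r^2}(x',\cdot)$ have a coupling $(Z,Z')$ with
$$\mathbf P[Z\ne Z']\le1-h/2,\qquad\mathbf E|Z-Z'|\le(1+2A)r.\tag{5.3}$$
The second bound holds for any coupling, by (1.9).

Now let $\|f\|_\infty\le1$, $f_k=P_{k,t}f$ and $\omega_k(R)=\sup_{|z-z'|\le R}|f_k(z)-f_k(z')|$. Subdividing the segment from $z$ to $z'$ and rounding to lattice points shows that
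$$|f_k(z)-f_k(z')|\le(1+2|z-z'|/R)\,\omega_k(R),\qquad R\ge2\sqrt d.$$
Let $K$ be the least power of $L$ with $K\ge8(1+2A)/h$. By (5.3), whenever $k+r^2\le t$,
$$\omega_k(r)\le\Big(1-\frac h2+\frac{2(1+2A)}K\Big)\omega_{k+r^2}(Kr)\le\Big(1-\frac h4\Big)\omega_{k+r^2}(Kr).$$
Iteration gives $\omega_s(r)\le2(1-h/4)^j$ as long as $K^jr\le\sqrt{t-s}$. Given $x\ne x'$, choose $r=L^i\rho_0$ with $|x-x'|\le r\le L\rho_0|x-x'|$. Theorem 4 follows. $\square$

5.2. *Scaling limits and proof of Theorem 5.* Let $\mathcal M$ be the class of continuous martingales $X$ in $\mathbf R^d$ with $X_0=0$ and
$$\langle X\rangle_t=\int_0^ta_u\,du,\qquad\lambda I\le a_u\le\Lambda I.$$
We use the following occupation-time form of the Krylov–Safonov growth lemma [11].

THEOREM 8 (Krylov [10], Section 3). *There are $c,q>0$, depending only on $d,\lambda,\Lambda$, such that for every $X\in\mathcal M$ and every Borel set $\Gamma\subset[1/2,1)\times\{|z|<2\}$ of Lebesgue measure $|\Gamma|$,*
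$$\int_0^1\mathbf P[(t,X_t)\in\Gamma]\,dt\ge c|\Gamma|^q.$$

This is the case without drift of Krylov's estimate for Itô processes and subsets of $[R^2,2R^2)\times\{|z|<R\}$. One rescales the space variable and, if $d=1$, adds an independent Brownian coordinate.

LEMMA 4. *Let $S^{(j)}$ be walks satisfying (1.1), (1.6) and (1.7), with constants $A_j,\varepsilon_j,n_j$ in place of $A,\varepsilon,n_0$ and with fixed $\lambda,\Lambda$. Suppose that $\varepsilon_j\to0$, $r_j\to\infty$ and $A_jn_j\le\sqrt{r_j}$. Start $S^{(j)}$ at any point $(s_j,x_j)$ and put*
$$X_t^j=\big(S^{(j)}_{s_j+\lfloor tr_j^2\rfloor}-x_j\big)/r_j.$$
*Along a subsequence, the finite-dimensional distributions of $X^j$ converge to those of some $X\in\mathcal M$.*

PROOF. Fix $t<t'$ and put $m=\lfloor t'r_j^2\rfloor-\lfloor tr_j^2\rfloor$. The expected distance traveled in $k$ steps is at most $\sqrt{d\Lambda k}$ if $k\ge n_j$, and at most $A_jn_j$ otherwise. So for large $j$, Lemma 1 applies with $a=\sqrt{d\Lambda m}$ and $r=100a$. Hence
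$$\limsup_j\mathbf E\exp\Big(\frac{|X_{t'}^j-X_t^j|}{200\sqrt{d\Lambda(t'-t)}}\Big)\le6.\tag{5.4}$$
A diagonal argument gives a limit $X$ at rational times. By (5.4) and Kolmogorov's criterion, $X$ extends to a continuous process. By (5.4) again, the convergence extends to all times, and the squared increments are uniformly integrable.

Let $\Phi\ge0$ be a bounded continuous function of finitely many values of $X$ up to time $t$. Passing to the limit in (1.6) and (1.7), we get $\mathbf E[\Phi(X_{t'}-X_t)]=0$ and, for $|v|=1$,
$$\lambda(t'-t)\mathbf E\Phi\le\mathbf E[\Phi\,(v\cdot(X_{t'}-X_t))^2]\le\Lambda(t'-t)\mathbf E\Phi.$$
Thus $X$ is a martingale. Moreover, $\langle v\cdot X\rangle_t-\lambda t$ and $\Lambda t-\langle v\cdot X\rangle_t$ are continuous submartingales of finite variation, and so are nondecreasing. Therefore $X\in\mathcal M$. $\square$

PROOF OF THEOREM 5. Condition (1.9), with a larger $A$, is immediate from (1.1) and (1.7). For the other two conditions we first treat the class $\mathcal M$.

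Let $X\in\mathcal M$ and $|\xi|\le1$. Put $b=\min(1/2,1/(32d\Lambda))$. Theorem 8, applied to $[1-b,1)\times\{|z-\xi|<1/4\}$, gives a time $t\in[1-b,1)$ with $\mathbf P[|X_t-\xi|<1/4]\ge c$. Given the past at time $t$, we have $|X_1-X_t|<1/4$ with probability at least $1/2$, by Chebyshev's inequality. Hence
$$\mathbf P[|X_1-\xi|<1/2]\ge2c_0,\qquad c_0=c_0(d,\lambda,\Lambda)>0.\tag{5.5}$$

Next let $X'=\xi+Y$ with $Y\in\mathcal M$. Let $(U_i)$ be the open cubes of a grid, each of diameter $1/L$. Let $\Gamma$ consist of the points $(t,z)\in[1/2,1)\times\{|z|<1\}$ such that $z$ lies in a cube $U_i$ with $\mathbf P[X_t\in U_i]\le\mathbf P[X'_t\in U_i]$. Define $\Gamma'$ by the opposite strict inequality. One of $\Gamma,\Gamma'$ has at least half the measure of the cylinder. Theorem 8 therefore gives
$$\int_0^1\sum_i\min\big(\mathbf P[X_t\in U_i],\mathbf P[X'_t\in U_i]\big)\,dt\ge\int_0^1\big(\mathbf P[(t,X_t)\in\Gamma]+\mathbf P[(t,X'_t)\in\Gamma']\big)\,dt\ge c_*,\tag{5.6}$$
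where $c_*=c_*(d,\lambda,\Lambda)>0$ does not depend on $L$. Fix $L\ge2$ with $c_*L^2>3$.

We claim that there are $\varepsilon$ and $r_0$, depending only on $d,\lambda,\Lambda$, with the following property. Conditions (1.10) and (1.11) hold, with these $c_0$ and $L$, whenever the scale $r$ (that is, $\sqrt n$ or $L\rho$) is at least $\max(r_0,(An_0)^2)$.

If not, there is a sequence of walks and scales as in Lemma 4 along which one of the two conditions always fails. Pass to a subsequence along which $(y_j-x_j)/r_j$, or $(x'_j-x_j)/r_j$, converges to some $\xi$.

A failure of (1.10) contradicts (5.5), by the portmanteau theorem for open sets.

For (1.11), apply Lemma 4 to both starting points. The left side of (1.11), divided by $r_j^2$, is the integral over $0\le t<1$ of $\kappa_{1/L}$ evaluated at the two rescaled laws at time $t$. We always have
$$\kappa_{1/L}(\mu,\mu')\ge\sum_i\min(\mu(U_i),\mu'(U_i)).$$
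By the portmanteau theorem, Fatou's lemma and (5.6), the lower limit of these integrals is at least $c_*>3/L^2$. This contradicts the failure of (1.11). $\square$

5.3. *The constants in the exponent and proof of Theorem 2.* Theorem 1 applies to the walk, and all the estimates of Sections 2–4 are available. Constants may now depend on the walk and on $\delta$. We keep the notation $n=t-s$, $D=|x-y|$. When $D^2/n$ is bounded, (1.8) follows from (1.4) and (1.5), so we may assume that $D^2/n$ is large.

*Upper bound.* Put $\Lambda'=\Lambda/(1-\delta/2)$. Let $0<b\le\theta^2/4$, let $a>0$ be small, and put $m=\lfloor b/a^2\rfloor$. For a unit vector $v$, let $Z=v\cdot(S_{s+m}-x)$. Taylor's formula, (1.7) and (2.2) give
$$\mathbf E_{s,x}e^{aZ}\le1+a|\mathbf E_{s,x}Z|+\tfrac12\Lambda a^2m+C\sqrt b\,a^2m,$$
with $C$ independent of $b$. Fix $b$ so that $C\sqrt b\le(\Lambda'-\Lambda)/4$. As $a\to0$ we have $a^2m\to b$, while $a|\mathbf E_{s,x}Z|\to0$ uniformly in $s,x,v$. So $\mathbf E_{s,x}e^{aZ}\le\exp(\Lambda'a^2m/2)$ for $a\le a_0$. Iterating, and using (2.2) for the last incomplete block, we get
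$$\mathbf E_{s,x}e^{av\cdot(S_{s+k}-x)}\le6\exp(\Lambda'a^2k/2),\qquad k\ge0,\ 0<a\le a_0.$$

Take $v=(y-x)/D$ and $a=D/(\Lambda'n)$. Then $a\le a_0$ if $D\le n/C$, and $m\le n$ because $D^2/n$ is large. Since $a\le\theta/\sqrt m$, we have $w_m^y(z)\le e^{av\cdot(z-y)}$. By (3.6) and (4.1),
$$p_{s,t}(x,y)\le\frac{CM_t(y)}{V_t(y,\sqrt m)}\,e^{-aD+\Lambda'a^2n/2}\le\frac{CM_t(y)}{V_t(y,\sqrt n)}\Big(\frac{D^2}n\Big)^\beta\exp\Big(-\frac{D^2}{2\Lambda'n}\Big).$$
The power of $D^2/n$ is absorbed on replacing $1-\delta/2$ by $1-\delta$.

*Lower bound.* Put $\lambda'=\lambda/(1+\delta/2)$, and choose $K$ with $1-d\Lambda/K^2\ge\lambda'/\lambda$. Let $X\in\mathcal M$ and $\xi\in\mathbf R^d$. Let $\mathbf Q$ have density
$$\exp\Big(\int_0^1a_u^{-1}\xi\cdot dX_u-\frac12\int_0^1\xi\cdot a_u^{-1}\xi\,du\Big)$$
with respect to $\mathbf P$. By Girsanov's theorem, $X_u-u\xi$ is a $\mathbf Q$-martingale on $[0,1]$ with the same bracket, and the relative entropy of $\mathbf Q$ is at most $|\xi|^2/(2\lambda)$. The event $F=\{|X_1-\xi|<K\}$ has $\mathbf Q[F]\ge\lambda'/\lambda\ge1/2$. The entropy inequality
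$$\mathbf Q[F]\log(1/\mathbf P[F])\le|\xi|^2/(2\lambda)+\log2$$
then gives $\mathbf P[F]\ge\frac14e^{-|\xi|^2/(2\lambda')}$.

Fix $R$ so large that
$$\log8+\frac{(R+K+1)^2}{2\lambda'}\le\frac{(1+\delta)R^2}{2\lambda}.$$
Since the walk is asymptotically centered, Lemma 4 applies to it along any sequence $r_j\to\infty$, with $\varepsilon_j\to0$ slowly enough. Arguing by contradiction as in Section 5.2, we find $m_0$ such that, for $m\ge m_0$, $|\xi|\le R+K+1$ and all $s,x$,
$$\mathbf P_{s,x}\big[|S_{s+m}-x-\xi\sqrt m|<K\sqrt m\big]\ge\tfrac18e^{-|\xi|^2/(2\lambda')}\ge e^{-(1+\delta)R^2/(2\lambda)}.\tag{5.7}$$

Put $k=\lfloor D^2/(R^2n)\rfloor$ and $m=\lfloor n/(k+1)\rfloor$. Both are large, since $D^2/n$ and $n/D$ are. Hence
$$\frac D{k\sqrt m}\le R\,\frac{k+1}k\sqrt{\frac{m+1}m}\le R+1.$$
Apply (5.7) $k$ times, aiming successively at the points $x+i(y-x)/k$. We obtain
$$\mathbf P_{s,x}[|S_{s+km}-y|<K\sqrt m]\ge\exp\Big(-\frac{(1+\delta)D^2}{2\lambda n}\Big).$$
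The number of remaining steps lies between $m$ and $n$. By (1.5), from any point of $B_{K\sqrt m}(y)$ these steps lead to $y$ with probability at least $cM_t(y)/V_t(y,\sqrt n)$. This proves (1.8). $\square$

5.4. *The converse statements and proof of Corollary 2.* Assume (1.4) and (1.5). In this subsection constants depend only on $d$ and on the constant $C$ in those estimates.

Taking $n=1$ gives (1.1) and $\pi_s(x,x)\ge1/C$. Thus $p_{t-n,t}(y,y)\ge C^{-n}$, and (1.4) gives
$$V_t(y,\sqrt n)\le C^{n+1}M_t(y).\tag{5.8}$$
Now (1.5) with $n=\lceil C\rceil$ yields (1.2).

If $U\subset\mathbf Z^d$ has diameter less than $\sqrt n$, then $U\subset B_{\sqrt n}(y)$ for every $y\in U$. Hence $\sum_{y\in U}M_t(y)/V_t(y,\sqrt n)\le1$. Summing (1.4) over a grid of such sets gives
$$\mathbf E_{s,x}|S_{s+n}-x|^2\le Cn.$$
This proves (1.9), the upper bound in (1.7), and (1.6) with a finite $\varepsilon$.

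Choose $K$ such that $\mathbf P_{s,x}[|S_{s+n}-x|\le K\sqrt n]\ge1/2$ for all $n$. For large $n$,
$$\frac{CM_t(y)}{V_t(y,\sqrt{2n})}\ge p_{t-2n,t}(y,y)\ge\frac12\min_{|z-y|\le K\sqrt n}p_{t-n,t}(z,y)\ge\frac{cM_t(y)}{V_t(y,\sqrt n)}.$$
Together with (5.8), this proves (1.12).

By (1.5) and (1.12), $p_{s,t}(x,z)\ge cM_t(z)/V_t(x,\sqrt n)$ when $n=t-s$ is large and $|x-z|\le3\sqrt n$. Summing over balls and using (1.12) again, we find $c_3>0$ such that, for large $n$,
$$\mathbf P_{s,x}[|S_{s+n}-y|<\sqrt n/4]\ge c_3,\qquad y\in\mathbf R^d,\ |x-y|\le\sqrt n,\tag{5.9}$$
$$\sum_z\min\big(p_{s,s+n}(x,z),p_{s,s+n}(x',z)\big)\ge c_3,\qquad|x-x'|\le2\sqrt n.\tag{5.10}$$
Taking $y=x+\sqrt n\,v$ in (5.9) gives the lower bound in (1.7). This completes the proof of the converse part of Theorem 1.

Finally, choose an integer $L$ with $c_3L^2\ge24$, and put $\varepsilon=c_3/(8L)$. Let $\tilde p$ be as in Corollary 2. It clearly satisfies (1.9). By (5.9) and Markov's inequality, it satisfies (1.10) with $c_0=c_3-4\varepsilon\ge c_3/2$.

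Let $\rho$ be large, $|x-x'|\le L\rho$ and $L^2\rho^2/2\le k<L^2\rho^2$. Glue the coupling given by (5.10) to optimal $W_1$-couplings of $p$ and $\tilde p$ from $x$ and from $x'$. Each of the latter two couplings has an error larger than $\rho/2$ with probability at most $2\varepsilon L$. Therefore
$$\kappa_\rho\big(\tilde p_{s,s+k}(x,\cdot),\tilde p_{s,s+k}(x',\cdot)\big)\ge c_3-4\varepsilon L=c_3/2.$$
There are at least $L^2\rho^2/4$ such values of $k$, so $\tilde p$ satisfies (1.11).

The case $\tilde p=p$ completes the proof of Theorem 3. The general case, with the direct part of Theorem 3, proves Corollary 2. $\square$

5.5. *Examples.* Let $b_t(x)=\mathbf E_{t,x}S_{t+1}-x$ be the drift, and put
$$G_n(s,x)=\mathbf E_{s,x}\sum_{k<n}|b_{s+k}(S_{s+k})|,\qquad G_n=\sup_{s,x}G_n(s,x).$$
Then $S_{s+n}-x$ is the sum of a martingale and of $Z_n=\sum_{k<n}b_{s+k}(S_{s+k})$. Expanding the square and using the Markov property gives
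$$\mathbf E_{s,x}|Z_n|^2\le2G_n\,G_n(s,x).\tag{5.11}$$

EXAMPLE 1 (Critical drift). Let $d\ge2$ and assume (1.2). Suppose that the increments are bounded, that their covariance matrices have eigenvalues in $[\sigma,1/\sigma]$, and that $|b_t(x)|\le\varepsilon'/(1+|x|)$.

Let $f(x)=(K^2+|x|^2)^{1/2}$. Taylor's formula gives
$$\mathbf E_{t,x}f(S_{t+1})-f(x)\ge\frac{(d-1)\sigma}{2f(x)}-\frac C{f(x)^2}-|b_t(x)|\ge\frac c{f(x)},$$
if first $K$ is chosen large and then $\varepsilon'$ small. Since $|b_t|\le\varepsilon'K/f$ and $f$ is 1-Lipschitz, it follows that
$$G_n\le C\varepsilon'\sup_{s,x}\mathbf E_{s,x}|S_{s+n}-x|\le C\varepsilon'(\sqrt n+G_n).$$
For small $\varepsilon'$ we get $G_n\le C\varepsilon'\sqrt n$. By (5.11), Theorem 1 applies with $\lambda=\sigma/4$ and $\Lambda=4/\sigma$.

EXAMPLE 2 (The smallness in (1.6) is needed). We use a discrete version of the familiar weighted line with two transient ends (compare [9]). On $\mathbf Z$, let
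$$\pi(x,x)=\frac12,\qquad\pi(x,x\pm1)=\frac14\Big(1\pm\frac{\operatorname{sgn}x}{1+|x|}\Big).$$
Conditions (1.1) and (1.2) hold. In one step, the expected increase of $S^2$ lies in $[1/2,3/2]$, and that of $|S|$ is at least $|b|$. Hence
$$G_n(0,x)\le\sqrt{x^2+2n}-|x|\le\min(\sqrt{2n},n/|x|).$$
The martingale part has variance between $7n/16$ and $n/2$. So (5.11) gives (1.6) with $\varepsilon=\sqrt2$ and the upper bound in (1.7). It also gives the lower bound in (1.7) for $|x|\ge K\sqrt n$ with $K$ large. For $|x|\le K\sqrt n$ we use instead
$$\|S_n-x\|_{L^2}\ge\sqrt{x^2+n/2}-|x|\ge c\sqrt n.$$

However, $x/(1+|x|)$ is a bounded nonconstant harmonic function for this walk. By Theorems 3 and 4, Gaussian estimates fail. Adding independent lazy simple random walks as further coordinates gives an example in every dimension.

EXAMPLE 3 (Gaussian estimates without the Harnack inequality). Let $d\ge2$ and $z_k=10^ke_1$, $k\ge1$. Consider the lazy simple random walk, modified so that at $z_k$, with probability $e^{-9k^2}$, it makes instead one of the jumps $\pm3ke_1$, chosen uniformly. This walk is centered. By Corollary 1 and Theorem 3(b), it satisfies Gaussian estimates with $n$ in place of $n+|x-y|$.

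Let $u_k(x)$ be the probability that the walk started at $x$ leaves $B_k(z_k)$ by landing at $z_k+3ke_1$. This function is nonnegative, and positive and harmonic in $B_k(z_k)$. The ratio $u_k(x)/u_k(z_k)$ is the probability that simple random walk from $x$ hits $z_k$ before leaving that ball. For $k/4\le|x-z_k|\le k/2$ this probability tends to zero as $k\to\infty$. Thus even the elliptic Harnack inequality fails.
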